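\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\HH}{\mathbb{H}}\newcommand{\TT}{\mathbb{T}}
\newcommand{\oca}{\mathcal{O}}\newcommand{\sca}{\mathcal{S}}
\newcommand{\im}{\mathrm{i}}\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\ol}{\overline}\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Ima}{\operatorname{Im}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Max}{\operatorname{Max}}\newcommand{\hmax}{\operatorname{hmax}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{New locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

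\maketitle

\begin{abstract}
We construct two families of compact locally conformally K\"ahler (LCK) manifolds from number fields. The first consists of solvmanifolds whose nilradical is a product of Heisenberg groups. We determine their invariant LCK metrics in terms of roots, and these depend on two parameters. The second consists of toroidal $n$-folds with fundamental group $\ZZ^{n-1}$. As an application, in every dimension $n\geq 3$ there is a compact LCK manifold which is not bimeromorphic to a manifold with potential, to a Kato manifold or to an Oeljeklaus--Toma manifold.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A Hermitian metric on a complex manifold $X$ of dimension $n\geq 2$ is {\it locally conformally K\"ahler} (LCK) if its K\"ahler form satisfies $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the {\it Lee form} (see the book \cite{OV} for a thorough account). Equivalently, some covering of $X$ has a K\"ahler metric on which the deck group acts by homotheties. The rank of the group of homothety factors is the {\it LCK rank}. By a compact LCK manifold we always mean one of positive rank. Such a manifold admits no K\"ahler metric \cite{V1}.

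Most non-K\"ahler compact surfaces are LCK, but examples are scarce in higher dimensions. Up to bimeromorphic maps, the known compact LCK manifolds of dimension $n\geq 3$ come from three sources (see \cite{OV,OV3}):
\begin{enumerate}[(a)]
\item Manifolds {\it with potential}, for which the K\"ahler metric on the covering has a positive automorphic potential. They include all Vaisman manifolds.

\item {\it Kato manifolds}, which contain a global spherical shell and have fundamental group $\ZZ$ (see \cite{Br,IOP,IOPR}).

\item {\it Oeljeklaus--Toma manifolds} \cite{OT}, which are quotients of $\HH^s\times\CC^t$ by a group $\oca_F\rtimes V$, where $F$ is a number field and $V$ is a group of units. They are LCK exactly when $t=1$ \cite{DV}.
\end{enumerate}
Whether this list is complete is a basic open question of the theory. Conjectures on LCK manifolds have been tested by going through it \cite{OVV,OV3}, and some of them have only recently been proved in general \cite{GO,St}. The question is also open for solvmanifolds. As far as we know, their only non-Vaisman examples are Inoue surfaces and the manifolds in (c) (see \cite{AO}), and Kanda \cite{Kn} has shown that there are no others within a certain class of solvable groups.

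In this paper we show that the list is incomplete in every dimension.

\begin{theorem}\label{main}
For every $n\geq 3$ there is a compact LCK manifold $X$ of complex dimension $n$ whose fundamental group is not commensurable with that of any manifold in {\rm (a)}, {\rm (b)} or {\rm (c)}. In particular, no finite cover of $X$ is bimeromorphic or homotopy equivalent to one of them.
\end{theorem}

Our computation of invariant metrics resembles that of Lauret and Montedoro \cite{LM} for pluriclosed metrics on compact semisimple Lie groups. They write the equation in a frame adapted to the root decomposition, where it breaks up into linear relations, and they study the solutions with a convex logarithmic functional. The LCK equation breaks up similarly on a solvable group acting on $\HH\times\CC\times\sca^{m-1}$, where $\sca$ is the Siegel model of the ball in $\CC^2$. The relations force the Lee form to be a specific sum of roots, and they give all invariant solutions in terms of a logarithmic function (see Theorem \ref{LCK}). Number fields then provide the lattices.

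\begin{theorem}\label{solv}
Let $K$ be a number field with exactly two real embeddings which is a quadratic extension of a totally real field of degree $m\geq 2$. Then $K$ determines a compact complex manifold $X_K=\Gamma\backslash(\HH\times\CC\times\sca^{m-1})$ of dimension $2m$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $X_K$ is a solvmanifold with a left-invariant LCK structure. The nilradical is a product of $m$ three-dimensional Heisenberg groups.

\item $b_1(X_K)=m$, and all LCK metrics on $X_K$ have the same Lee class, of rank $m$.

\item $X_K$ contains no compact complex curves.
\end{enumerate}
\end{theorem}

For $m=1$ the construction gives Inoue surfaces of type $S^+$ with Tricerri's metric \cite{Tr}. Thus the $X_K$ extend these surfaces in the way that the manifolds in (c) extend the Inoue surfaces of type $S_M$. Heisenberg groups over number fields were used earlier by Miebach and Oeljeklaus \cite{MO}, with $K$ totally real, to produce quotients of $\HH^m\times\CC^m$. The new point is to let all but one of the Heisenberg factors act on balls, so that only one flat direction remains.

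The K\"ahler potential given by the root computation is a quadratic term in the flat direction plus the exponential of the logarithmic function, like the one in \cite{OT}. We also use a potential of this shape on manifolds of the type introduced by Sankaran \cite{Sn}.

\begin{theorem}\label{toric}
Let $K$ be a totally real number field of degree $n\geq 2$. Then $K$ gives rise to a compact complex $n$-fold $Y_K$, obtained by joining the resolutions of two Hilbert modular cusps, which has fundamental group $\ZZ^{n-1}$ and an LCK metric of rank $n-1$.
\end{theorem}

For $n=2$ these are blow-ups of Inoue--Hirzebruch surfaces, which are known to be LCK \cite{FP,Br}. For $n\geq 3$ we know of no earlier LCK metric on them. Theorem \ref{main} is deduced in \S\ref{pi1}, using $X_K$ for even $n$ and $Y_K$ for odd $n$. We do not know whether every LCK solvmanifold is finitely covered by a Vaisman manifold, an Inoue surface, a manifold in (c), or a quotient of $\HH\times\CC\times\sca^{m-1}$.

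\section{Hermitian geometry of a solvable group}\label{preli}

We fix $m\geq 2$. Up to the end of \S\ref{quot}, the index $j$ runs from $1$ to $m-1$, and $k,l$ run from $0$ to $m-1$. Let $\HH$ be the upper half-plane, let $\sca:=\{(z,w)\in\CC^2:\Ima w>|z|^2\}$, and set
$$
M:=\HH\times\CC\times\sca^{m-1},
$$
with coordinates $w_0\in\HH$, $z_0\in\CC$ and $(z_j,w_j)\in\sca$. We consider the positive functions
$$
\rho_0:=\Ima w_0,\qquad \rho_j:=\Ima w_j-|z_j|^2.
$$
The Heisenberg group acts on $\HH\times\CC$ and on $\sca$ by
\begin{align*}
(a,b,c)\cdot(w_0,z_0)&=(w_0+a,\;z_0+bw_0+\unm ab+c), && (a,b,c)\in\RR^3,\\
(a,c)\cdot(z,w)&=(z+a,\;w+2\im\ol{a}z+\im|a|^2+c), && (a,c)\in\CC\times\RR.
\end{align*}
The corresponding group laws are
\begin{equation}\label{laws}
\begin{aligned}
(a,b,c)(\tilde a,\tilde b,\tilde c)&=\big(a+\tilde a,\;b+\tilde b,\;c+\tilde c+\unm(b\tilde a-a\tilde b)\big),\\
(a,c)(\tilde a,\tilde c)&=\big(a+\tilde a,\;c+\tilde c+\im(\ol{a}\tilde a-a\ol{\tilde a})\big).
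\end{aligned}
\end{equation}
Let $N$ be the product of these $m$ Heisenberg groups. It acts simply transitively on each fiber of $(\rho_0,\dots,\rho_{m-1}):M\to\RR_{>0}^m$.

An element $(\lambda,\mu_1,\dots,\mu_{m-1})$ of $\RR_{>0}\times(\CC^*)^{m-1}$ acts on $M$ by
$$
(w_0,z_0,z_j,w_j)\mapsto(\lambda w_0,\;\nu z_0,\;\mu_jz_j,\;|\mu_j|^2w_j),\qquad \nu:=\prod_j|\mu_j|^{-2}.
$$
It multiplies $\rho_0$ by $\lambda$ and $\rho_j$ by $|\mu_j|^2$, and it acts on $N$ by conjugation as
\begin{equation}\label{conj}
(a,b,c)\mapsto(\lambda a,\;\nu\lambda^{-1}b,\;\nu c),\qquad (a_j,c_j)\mapsto(\mu_ja_j,\;|\mu_j|^2c_j).
\end{equation}
Write $\RR_{>0}\times(\CC^*)^{m-1}=A\times T$, with $A=\RR_{>0}^m$ and $T=\mathrm{U}(1)^{m-1}$. Then $G:=N\rtimes A$ acts simply transitively on $M$, and $M=\widehat G/T$ for $\widehat G:=N\rtimes(A\times T)$. The $\widehat G$-invariant tensors on $M$ are the left and $\Ad(T)$-invariant tensors on $G$, and we call them {\it invariant}.

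The closed invariant $1$-forms $\alpha_k:=d\log\rho_k$ are a basis of the dual of the Lie algebra of $A$. Set $\beta:=\sum_j\alpha_j$. By \eqref{conj}, the roots of $A$ on the Lie algebra of $N$ are
\begin{equation}\label{roots}
\alpha_0,\qquad \unm\alpha_j \ \mbox{(twice)},\qquad \alpha_j,\qquad -\alpha_0-\beta,\qquad -\beta.
\end{equation}
They add up to zero, so $G$ and $\widehat G$ are unimodular. None of them vanishes, so every closed invariant $1$-form is a combination of the $\alpha_k$.

We define $(1,0)$-forms by
$$
\phi_k:=\partial\log\rho_k,\qquad \psi_j:=\rho_j^{-1/2}dz_j,\qquad \psi_0:=\rho_1\cdots\rho_{m-1}\,\kappa,\qquad \kappa:=dz_0-\tfrac{\Ima z_0}{\rho_0}\,dw_0.
$$
They are a $G$-invariant coframe. The torus $T$ fixes the $\phi_k$ and $\psi_0$, and it multiplies $\psi_j$ by $\mu_j$. Note that $\alpha_k=\phi_k+\ol{\phi}_k$.

\begin{lemma}\label{str}
The structure equations of $G$ are
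\begin{align*}
d\phi_0&=\phi_0\wedge\ol{\phi}_0, & d\psi_0&=\beta\wedge\psi_0+\phi_0\wedge(\psi_0-\ol{\psi}_0),\\
d\phi_j&=\phi_j\wedge\ol{\phi}_j+\psi_j\wedge\ol{\psi}_j, & d\psi_j&=-\unm\alpha_j\wedge\psi_j.
\end{align*}
\end{lemma}

\begin{proof}
We have $d\phi_k=-\ddb\log\rho_k=\phi_k\wedge\ol{\phi}_k-\rho_k^{-1}\ddb\rho_k$, with $\ddb\rho_0=0$ and $\ddb\rho_j=-dz_j\wedge d\ol{z}_j$. The formula for $d\psi_j$ is immediate. Finally, $\Ima\kappa=\rho_0\,d(\Ima z_0/\rho_0)$ and $dw_0=2\im\rho_0\phi_0$. Hence $d\kappa=\phi_0\wedge(\kappa-\ol{\kappa})$, which gives $d\psi_0$.
\end{proof}

The characters of $T$ on the $\psi_j$ are nontrivial and distinct. The K\"ahler form of any invariant Hermitian metric is therefore
\begin{equation}\label{omega}
\omega=\im\sum_k\eta_k\wedge\ol{\phi}_k+\im\sum_kx_k\,\psi_k\wedge\ol{\psi}_k+\im(\gamma\wedge\ol{\psi}_0+\psi_0\wedge\ol{\gamma}),
\end{equation}
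where $x_k>0$, $\gamma=\sum_kc_k\phi_k$ with $c_k\in\CC$, and $\eta_k=\sum_lh_{lk}\phi_l$ for a positive definite Hermitian matrix $[h_{lk}]$.

\section{LCK metrics}\label{LCK-sec}

Let $\theta=\sum_kt_k\alpha_k$, $t_k\in\RR$, be a closed invariant $1$-form, and set
$$
\vartheta:=\theta^{1,0}=\sum_kt_k\phi_k,\qquad \phi:=\beta^{1,0}=\sum_j\phi_j.
$$
The equation $d\omega=\theta\wedge\omega$ is equivalent to its $(2,1)$-component $\partial\omega=\vartheta\wedge\omega$, which we now compute.

\begin{lemma}\label{dom}
For $\omega$ as in \eqref{omega}, the form $-\im(\partial\omega-\vartheta\wedge\omega)$ is the sum of
\begin{align}
& x_0(\phi_0+2\phi-\vartheta)\wedge\psi_0\wedge\ol{\psi}_0, \label{e1}\\
& \sum_k\eta_k\wedge(\phi_k+\vartheta)\wedge\ol{\phi}_k, \label{e2}\\
& \sum_j\big(\eta_j-x_j(\phi_j+\vartheta)\big)\wedge\psi_j\wedge\ol{\psi}_j, \label{e3}\\
& (\phi-\vartheta)\wedge\gamma\wedge\ol{\psi}_0, \label{e4}\\
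& \psi_0\wedge\Big(\gamma\wedge\ol{\phi}_0+(\vartheta-\phi-\phi_0)\wedge\ol{\gamma}+\sum_k\ol{c}_k\,\phi_k\wedge\ol{\phi}_k+\sum_j\ol{c}_j\,\psi_j\wedge\ol{\psi}_j\Big). \label{e5}
\end{align}
No monomial in the coframe appears in two of these five expressions.
\end{lemma}

\begin{remark}
For $\theta=0$, the vanishing of \eqref{e3} gives $h_{jj}=x_j$. This is the K\"ahler relation attached to the sum of roots $\alpha_j=\unm\alpha_j+\unm\alpha_j$. In \cite{LM}, the pluriclosed condition shifts the K\"ahler relations by a constant. Here they are shifted by the Lee form.
\end{remark}

\begin{proof}
By Lemma \ref{str}, we have $\partial\phi_k=0$, $\partial\ol{\phi}_k=-d\phi_k$, and
$$
\partial\psi_0=(\phi+\phi_0)\wedge\psi_0,\qquad \partial\ol{\psi}_0=\phi\wedge\ol{\psi}_0+\psi_0\wedge\ol{\phi}_0.
$$
It follows that
\begin{align*}
\partial(\eta_k\wedge\ol{\phi}_k)&=\eta_k\wedge d\phi_k,\\
\partial(\psi_j\wedge\ol{\psi}_j)&=-\phi_j\wedge\psi_j\wedge\ol{\psi}_j,\\
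\partial(\psi_0\wedge\ol{\psi}_0)&=(\phi_0+2\phi)\wedge\psi_0\wedge\ol{\psi}_0,\\
\partial(\gamma\wedge\ol{\psi}_0)&=\phi\wedge\gamma\wedge\ol{\psi}_0+\psi_0\wedge\gamma\wedge\ol{\phi}_0,\\
\partial(\psi_0\wedge\ol{\gamma})&=\psi_0\wedge\Big(-(\phi+\phi_0)\wedge\ol{\gamma}+\sum_k\ol{c}_k\,d\phi_k\Big).
\end{align*}
Subtracting $-\im\vartheta\wedge\omega$ and collecting terms gives the formula. The five expressions are distinguished by which of the forms $\psi_k,\ol{\psi}_k$ they contain.
\end{proof}

The solutions are governed by the function
\begin{equation}\label{F}
F:=-\log\rho_0-2\sum_j\log\rho_j.
\end{equation}

\begin{theorem}\label{LCK}
For an invariant Hermitian metric $\omega$ on $M$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $d\omega=\theta\wedge\omega$ for some closed invariant $1$-form $\theta=\sum_kt_k\alpha_k$.

\item With $t_0=1$ and $t_j=2$, there is $x>0$ such that in \eqref{omega}
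$$
\gamma=0,\qquad x_j=2x,\qquad h_{lk}=x(t_k\delta_{lk}+t_lt_k).
$$

\item There are $x,x_0>0$ such that
$$
\omega=e^{-F}\,\im\ddb\Big(x\,e^F+2x_0\,\frac{(\Ima z_0)^2}{\rho_0}\Big).
$$
\end{enumerate}
Every pair $x,x_0>0$ occurs, and the Lee form is always $\theta=-dF=\alpha_0+2\beta$.
\end{theorem}

\begin{remark}
The vanishing of \eqref{e1} says that $-\theta$ is the sum of the last two roots in \eqref{roots}. By unimodularity, $\theta$ is then the sum of all the other roots, so every $t_k$ is positive. This is why the solutions are positive definite.
\end{remark}

\begin{proof}
Assume (i), so that each of \eqref{e1}--\eqref{e5} vanishes. From \eqref{e1} we get $\vartheta=\phi_0+2\phi$, that is, $t_0=1$ and $t_j=2$. The last sum in \eqref{e5} gives $c_j=0$. Then \eqref{e4} reads $c_0\,\phi\wedge\phi_0\wedge\ol{\psi}_0=0$, and $\phi\neq 0$ because $m\geq 2$. Hence $\gamma=0$.

By \eqref{e2}, $\eta_k=y_k(\phi_k+\vartheta)$ for some $y_k\in\CC$, and by \eqref{e3}, $y_j=x_j$. Thus $h_{lk}=y_k(\delta_{lk}+t_l)$. The diagonal entries show that $y_k>0$. The symmetry of $[h_{lk}]$ then gives $y_kt_l=y_lt_k$, so $y_k=xt_k$ for some $x>0$. This is (ii).

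For these $t_k$ we have $\partial F=-\vartheta$ and $\ddb F=\sum_kt_k\,d\phi_k$. Therefore
$$
e^{-F}\ddb e^F=\sum_kt_k\,\phi_k\wedge\ol{\phi}_k+\vartheta\wedge\ol{\vartheta}+2\sum_j\psi_j\wedge\ol{\psi}_j.
$$
The Hessian of $v^2/y$ is $\frac2y(dv-\frac vy\,dy)^2$, so we also have
$$
2\,\ddb\,\frac{(\Ima z_0)^2}{\rho_0}=\frac{\kappa\wedge\ol{\kappa}}{\rho_0}=e^F\,\psi_0\wedge\ol{\psi}_0.
$$
These two formulas show that (ii) is equivalent to (iii). They also show that the form in (iii) is invariant and positive definite for all $x,x_0>0$. Finally, if (iii) holds then $e^F\omega$ is closed, which is (i) with $\theta=-dF$.
\end{proof}

\section{Compact quotients}\label{quot}

Let $K_0$ be a totally real field of degree $m\geq 2$, and let $K$ be a quadratic extension of $K_0$ with exactly two real embeddings. Equivalently, $K=K_0(\sqrt\delta)$, where $\delta\in\oca_{K_0}$ is positive under exactly one embedding of $K_0$. Such a $\delta$ exists for every $K_0$, since $\oca_{K_0}$ is a lattice in $\RR^m$.

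Denote by $\xi\mapsto\xi'$ the nontrivial automorphism of $K/K_0$. Choose a real embedding $\iota_0$ of $K$, and one embedding $\iota_j$ from each conjugate pair. The other real embedding is $\xi\mapsto\iota_0(\xi')$, and $\iota_j(\xi')=\ol{\iota_j(\xi)}$.

The form $B(\xi,\eta):=\sqrt\delta\,(\xi'\eta-\xi\eta')$ maps $\oca_K\times\oca_K$ to $\oca_{K_0}$. Let $\Lambda$ be the set $\oca_K\times\oca_{K_0}$ with the group law
$$
(\xi,c)(\eta,e)=(\xi+\eta,\;c+e+B(\xi,\eta)).
$$
We map $(\xi,c)\in\Lambda$ to the element of $N$ with components
$$
\Big(\iota_0(\xi),\;\iota_0(\xi'),\;\iota_0\big(\tfrac{c}{2\sqrt\delta}\big)\Big)\in\RR^3,\qquad \Big(\iota_j(\xi),\;\im\,\iota_j\big(\tfrac{c}{\sqrt\delta}\big)\Big)\in\CC\times\RR.
$$
By \eqref{laws}, this is an injective homomorphism. Its image is a cocompact lattice, because $\oca_K$ is a lattice in $\RR^2\times\CC^{m-1}$ and $\oca_{K_0}$ is a lattice in the center $\RR^m$ of $N$.

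Let $U$ be the group of units of $\oca_K$ which are positive under both real embeddings. It is torsion free. We map $u\in U$ to $A\times T$ by $\lambda=\iota_0(u)$ and $\mu_j=\iota_j(u)$. By Dirichlet's unit theorem, $U\cong\ZZ^m$ projects isomorphically onto a lattice in $A$. Since $u$ has norm $1$, we have $\nu=\iota_0(uu')$. So by \eqref{conj}, $u$ normalizes $\Lambda$ and acts on it by
\begin{equation}\label{uact}
(\xi,c)\mapsto(u\xi,\;uu'c).
\end{equation}
Thus $\Gamma:=\Lambda\rtimes U$ is a torsion-free cocompact lattice in $\widehat G$, and
$$
X_K:=\Gamma\backslash M
$$
is a compact complex manifold of dimension $2m$ with fundamental group $\Gamma$.

\begin{example}
The field $K=\QQ(\sqrt[4]{2})$, with $K_0=\QQ(\sqrt2)$ and $\delta=\sqrt2$, gives a fourfold covered by $\HH\times\CC\times\sca$. It is LCK by means of the K\"ahler potential
$$
\frac{1}{\Ima w_0\,(\Ima w_1-|z_1|^2)^2}+\frac{(\Ima z_0)^2}{\Ima w_0}.
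$$
\end{example}

\begin{proof}[Proof of Theorem \ref{solv}]
(i) The metrics of Theorem \ref{LCK} descend to $X_K$. As in \cite{Ks}, we extend the projection $U\to T$ to a continuous homomorphism $A\to T$ and let $A_1\subset A\times T$ be its graph. Then $N\rtimes A_1$ is a simply connected solvable group which contains $\Gamma$ and acts simply transitively on $M$. Its nilradical is $N$, since the roots \eqref{roots} span the dual of the Lie algebra of $A$.

(ii) The values of $B$ generate a nonzero ideal of $\oca_{K_0}$, and $(u-1)\oca_K$ has finite index in $\oca_K$ for $u\neq 1$. So every homomorphism $\Gamma\to\RR$ vanishes on $\Lambda$. Hence $b_1(X_K)=m$, and the classes of the $\alpha_k$ are a basis of $H^1(X_K,\RR)$.

Let $\omega$ be any LCK metric on $X_K$. After a conformal change, its Lee form $\theta$ is invariant. We use Belgun's symmetrization \cite{Bl}. Pull $\omega$ back to $\Gamma\backslash\widehat G$, evaluate it on left-invariant vector fields and integrate against the Haar measure. The result is an invariant positive $(1,1)$-form $\omega_0$ on $M$. Since $\widehat G$ is unimodular, derivatives along left-invariant fields have integral zero, so this averaging commutes with $d$. Therefore $d\omega_0=\theta\wedge\omega_0$, and Theorem \ref{LCK} gives $\theta=-dF$.

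A unit $u\in U$ multiplies $e^F$ by $\nu^2\lambda^{-1}=\iota_0(uu'^2)$. If this factor is $1$, then $uu'^2=1$, and by conjugation $u'u^2=1$. Hence $u^3=1$ and so $u=1$. The homothety character is thus injective on $U$, and the rank is $m$.

(iii) The form $\im\ddb F=\im\,d\vartheta$ is exact on $X_K$. It is semipositive, and its kernel is the $z_0$-direction. A compact curve must therefore be tangent to this direction, and so lie in the image of some line $\{p\}\times\CC$, with $p\in\HH\times\sca^{m-1}$.

An element $((\xi,c),u)$ of $\Gamma$ fixing $p$ preserves every $\rho_k$, so $u=1$. It fixes $w_0$ and $w_1$, so $\xi=0$ and then $c=0$. The leaves of the foliation in the $z_0$-direction are thus copies of $\CC$, and they contain no compact curve.
\end{proof}

\section{Toroidal manifolds}\label{tor}

In this section $K$ is a totally real field of degree $n\geq 2$. We view $K$ inside $\RR^n$ through its embeddings, so that $L:=\oca_K$ is a lattice. Let $U\cong\ZZ^{n-1}$ be a finite index subgroup of the totally positive units, acting diagonally on $\RR^n$. It preserves
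$$
Q:=\RR_{>0}^{n-1}\times\RR,\qquad C^\pm:=\{y\in Q:\pm y_n>0\},\qquad s(y):=y_1\cdots y_n.
$$
By Dirichlet's theorem, $U$ acts freely and cocompactly on $\RR_{>0}^{n-1}$ and on the set of rays in $C^\pm$. In particular, $s:Q/U\to\RR$ is proper.

We call a function $f$ {\it automorphic} if $f(uy)=\chi(u)f(y)$ for all $u\in U$, where $\chi(u):=u_n^2$. By {\it strictly convex} we mean, for smooth functions, that the Hessian is positive definite. The analogue of $e^F$ is
$$
P(y):=\exp\Big(-2\sum_{i<n}\log y_i\Big).
$$
Both $P$ and $y_n^2$ are automorphic, and $y_n^2+aP$ is strictly convex on $Q$ for every $a>0$. It is therefore the potential of an LCK metric on the open manifold $(\RR^n+\im Q)/(L\rtimes U)$. We shall compactify the two ends $s\to\pm\infty$ and modify the potential near them.

By a {\it fan on} $C^\pm$ we mean a $U$-invariant fan of polyhedral cones with support $C^\pm\cup\{0\}$ which is locally finite in $C^\pm$. It has finitely many orbits of cones, and $U$ acts freely on its nonzero cones. It is {\it regular} if each maximal cone is spanned by a basis of $L$. A {\it polarization} is a positive automorphic convex function on $C^\pm$ which is homogeneous of degree one and whose maximal domains of linearity are the maximal cones.

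\begin{lemma}\label{fan}
After replacing $U$ by a subgroup of finite index, there are regular fans $\Sigma^\pm$ on $C^\pm$ which admit polarizations.
\end{lemma}

\begin{proof}
We treat $C^+$. For $C^-$, replace $y_n$ by $-y_n$ in the definition of $\ell_u$. For $u\in U$, put $t:=u_1\cdots u_{n-1}=u_n^{-1}$ and
$$
\ell_u(y):=t\,y_n-t^2\sum_{i<n}u_iy_i,\qquad h:=\sup_{u\in U}\ell_u.
$$
Since $\ell_u(y)=\chi(u)^{-1}\ell_1(uy)$, the function $h$ is automorphic. It is positive on $C^+$, as one sees by taking $u_1,\dots,u_{n-1}$ small.

Let $y$ range in a compact subset of $C^+$, and suppose $\ell_u(y)\geq\epsilon>0$. Then $t$ is bounded below and each $tu_i$, $i<n$, is bounded above. So these $u_i$ are bounded above and below, which leaves finitely many $u$. Hence $h$ is locally a maximum of finitely many linear functions.

The sets $\{h=\ell_u\}$ are locally finite and are permuted transitively by $U$. Since $U$ is cocompact on rays, each of them is a cone over a compact set, and hence a polyhedral cone. With their faces, they form a fan on $C^+$ polarized by $h$.

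Passing to a subgroup of finite index, we may assume that no cone has two distinct rays in the same orbit. We can then perform stellar subdivisions along whole orbits, keeping this property and the existence of a polarization (see \S\ref{app}). Finitely many of them make the fan simplicial.

Next, move one generator in each orbit of rays to a nearby point of $K$, keeping the value of $h$ on it, and extend equivariantly. The fan defines a triangulation of the compact manifold $C^+/(\RR_{>0}\times U)$, and the polarization condition consists of finitely many strict inequalities. So a small perturbation gives a rational simplicial polarized fan.

Finally, stellar subdivisions at lattice points lower the multiplicities of the cones, as in \cite[\S 2.6]{Fl}. There are finitely many orbits, so this process ends with a regular fan.
\end{proof}

Let $\TT:=\CC^n/L$, and let $y:\TT\to\RR^n$ be the imaginary part. Let $Z\supset\TT$ be the smooth toric variety of the fan $\Sigma^+\cup\Sigma^-$, and let $D^\pm\subset Z\setminus\TT$ be the union of the divisors given by the rays of $\Sigma^\pm$. We set
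$$
\widetilde Y:=y^{-1}(Q)\cup D^+\cup D^-,\qquad Y_K:=\widetilde Y/U.
$$
For each $S>0$, the set $\{\pm s\geq S\}\cup D^\pm$ is a neighborhood of $D^\pm$ on which $U$ acts freely, properly and cocompactly. This is the standard resolution of a Hilbert modular cusp (see \cite{Eh}, \cite[Chapter 4]{Od}). Hence $Y_K$ is a compact complex manifold (cf.\ \cite{Sn}).

The group $\pi_1(y^{-1}(Q))=L$ surjects onto $\pi_1(\widetilde Y)$, and the generators of the rays lie in the kernel. They generate $L$, so $\widetilde Y$ is simply connected and $\pi_1(Y_K)=U$.

\begin{lemma}\label{cusp}
Let $h$ be a polarization of $\Sigma^\pm$. There are $S>0$ and a smooth, strictly convex, automorphic function $f\geq h$ on $\{\pm s>S\}$ such that $\im\ddb(f\circ y)$ extends across $D^\pm$ as a K\"ahler form.
\end{lemma}

\begin{remark}
The usual toric potentials $\log\sum|z^e|^2$ are not automorphic. We use instead a regularized maximum whose smoothing parameters are scaled by $\chi$. Patching automorphic potentials is also the basis of Brunella's construction \cite{Br}.
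\end{remark}

\begin{proof}
We treat $\Sigma^+$, and we identify its rays with their primitive generators $r\in L$. Each $y\in C^+$ lies in a cone, and this gives an expansion $y=\sum_rt_r(y)\,r$ with continuous coefficients $t_r\geq 0$. For a maximal cone $\sigma$, put
$$
W_\sigma:=\{y\in C^+:t_r(y)>0\mbox{ for some }r\in\sigma\},\qquad |y|_\sigma:=\sum_{r\notin\sigma}t_r(y).
$$
The $W_\sigma$ are a locally finite open cover of $C^+$.

Let $\ell_\sigma$ be the linear function which agrees with $h$ on $\sigma$, and let $e_1,\dots,e_n$ be the basis dual to the generators of $\sigma$. The affine chart $\CC^n_\sigma\subset Z$ has coordinates $\zeta_i$ with $|\zeta_i|^2=e^{-4\pi e_i(y)}$. The function
$$
k_\sigma:=\log\Big(1+\sum_i|\zeta_i|^2\Big)\geq 0
$$
is smooth and strictly plurisubharmonic on $\CC^n_\sigma$. In particular, it is strictly convex as a function of $y$.

Choose numbers $c_\sigma>0$ with $c_{u\sigma}=\chi(u)c_\sigma$, and define
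$$
f_\sigma:=\ell_\sigma+\epsilon\,c_\sigma k_\sigma,\qquad\mbox{so that}\qquad f_{u\sigma}(uy)=\chi(u)f_\sigma(y).
$$
We have $h(r)>\ell_\sigma(r)$ for $r\notin\sigma$, and $e_i(r)\geq 0$ for $r\in\sigma$. Each $W_\sigma$ involves finitely many rays, and there are finitely many orbits of cones. So there are $\delta,C>0$, independent of $\sigma$, such that on $W_\sigma$
$$
h-\ell_\sigma\geq\delta\,c_\sigma|y|_\sigma,\qquad k_\sigma\leq C(1+|y|_\sigma).
$$
We may also assume that $c_{\sigma'}\leq Cc_\sigma$ whenever $\sigma$ and $\sigma'$ share a ray. Taking $\epsilon=\delta/2C$, we obtain
$$
f_\sigma\leq h+\tfrac\delta2\,c_\sigma(1-|y|_\sigma)\quad\mbox{on }W_\sigma,\qquad f_\sigma\geq h\quad\mbox{on }\sigma.
$$
Put $R:=1+2(1+C)/\delta$. If $y\in W_\sigma$ and $\sigma'$ is a maximal cone containing $y$, then $\sigma'$ shares a ray with $\sigma$. It follows that
\begin{equation}\label{drop}
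|y|_\sigma\geq R\quad\Longrightarrow\quad f_\sigma(y)+c_\sigma\leq h(y)-Cc_\sigma\leq f_{\sigma'}(y)-c_{\sigma'}.
\end{equation}

Now define, with the regularized maximum of \S\ref{app},
$$
f(y):=\Max_{(c_\sigma)}\big(f_\sigma(y):y\in W_\sigma\big).
$$
This function is automorphic and $f\geq h$. By \eqref{drop}, the indices with $|y|_\sigma\geq R$ can be omitted.

On the boundary of $W_\sigma$ we have $|y|_\sigma=\sum_rt_r(y)$. By invariance and homogeneity, this sum is at least a fixed positive multiple of $s(y)^{1/n}$. So if $S$ is large, each index $\sigma$ can be omitted near $\partial W_\sigma\cap\{s>S\}$. Therefore $f$ is smooth and strictly convex on $\{s>S\}$.

Let $p\in D^+$ be a point in the torus orbit of a cone $\tau\neq 0$. Near $p$, the vector $y$ is a bounded vector plus a combination of the rays of $\tau$ with arbitrarily large coefficients. The cones containing $\tau$ project onto a complete fan modulo the span of $\tau$. So on a small neighborhood of $p$ we have $t_r(y)>R$ for all $r\in\tau$. There, $y\in W_\sigma$ for every $\sigma\supset\tau$, and all other indices can be omitted. Fixing a maximal cone $\sigma_0\supset\tau$, we get
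$$
f-\ell_{\sigma_0}=\Max_{(c_\sigma)}\big(\ell_\sigma-\ell_{\sigma_0}+\epsilon\,c_\sigma k_\sigma:\sigma\supset\tau\big).
$$
For $\sigma\supset\tau$, the linear function $\ell_\sigma-\ell_{\sigma_0}$ vanishes on $\tau$, so it extends pluriharmonically across $p$. Moreover, $p\in\CC^n_\sigma$. The right-hand side is thus smooth and strictly plurisubharmonic near $p$. Since $\ell_{\sigma_0}$ is pluriharmonic on $\TT$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Lemma \ref{cusp}, applied at both ends, gives a function $f\geq h>0$ on $\{|s|>S\}$. The quotient $h/P$ is positive, $U$-invariant and homogeneous of degree $2n-1$. Hence $f/P\to\infty$ uniformly as $|s|\to\infty$.

Fix $S_1>S$, and let $b$ be the maximum of $f/P$ on $\{|s|=S_1\}$. Choose $S_2>S_1$ such that $f/P>12b$ on $\{|s|=S_2\}$. Put $a:=S_2^2$ and
$$
f_1:=y_n^2+aP=(s^2+a)P,\qquad f_2:=\frac{a}{3b}\,f.
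$$
Then $f_1>2f_2$ on $\{|s|=S_1\}$, and $f_2>4aP=2f_1$ on $\{|s|=S_2\}$. With the homogeneous maximum of \S\ref{app}, the function
$$
\Phi:=\begin{cases} f_1, & |s|\leq S_1,\\ \hmax(f_1,f_2), & S_1\leq|s|\leq S_2,\\ f_2, & |s|\geq S_2,\end{cases}
$$
is smooth, strictly convex and automorphic on $Q$.

By Lemma \ref{cusp}, $\im\ddb(\Phi\circ y)$ extends to a K\"ahler form $\widetilde\omega$ on $\widetilde Y$, and $u^*\widetilde\omega=\chi(u)\,\widetilde\omega$. So $Y_K$ is LCK. The character $\chi$ is injective on $U$, so the rank is $n-1$.
\end{proof}

\section{Fundamental groups}\label{pi1}

We now compare our manifolds with those listed in \S\ref{intro}.

\begin{lemma}\label{known}
Let $\Pi$ be a finite index subgroup of the fundamental group of a manifold in {\rm (a)}, {\rm (b)} or {\rm (c)}. Then, respectively:
\begin{enumerate}[{\rm (a)}]
\item $\Pi$ has infinite center and odd first Betti number.
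\item $\Pi$ is infinite cyclic.
\item $\Pi$ is metabelian and not abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is clear. In (c), $\Pi\subset\oca_F\rtimes V$ contains a nonzero element of $\oca_F$ and a unit different from $1$, and these do not commute.

In (a), $\Pi$ is the fundamental group of a finite cover, which again has a potential. A compact LCK manifold with potential of dimension at least $3$ can be deformed to a Vaisman manifold \cite{OV2,OV}, and compact Vaisman manifolds have odd first Betti number \cite{V2}.

On a Vaisman manifold the Lee form $\theta$ is parallel. The flow of the dual vector field is therefore dense in a torus of isometries preserving $\theta$. This torus contains a circle on whose generator $\theta$ is a nonzero constant. An orbit of this circle represents a central element of $\Pi$. It has infinite order, because $\theta$ has a nonzero period on it.
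\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Totally real fields exist in every degree. If $n$ is odd, take $X=Y_K$. Every finite index subgroup of $\pi_1(X)$ is isomorphic to $\ZZ^{n-1}$, with $n-1\geq 2$ even. This excludes all three cases of Lemma \ref{known}.

If $n=2m\geq 4$, take $X=X_K$, and let $\Pi\subset\Gamma$ have finite index. Then $\Pi$ contains finite index subgroups $\Lambda_1\subset\Lambda$ and $U_1\subset U$. We show that $\Pi$ has trivial center and is not metabelian, which again excludes all three cases.

By \eqref{uact}, an element of $\Gamma$ centralizing $\Lambda_1$ has trivial component in $U$, so it is some $(\xi,c)\in\Lambda$. Since $m\geq 2$, the field $K_0$ has a unit of infinite order, and a power $u$ of it lies in $U_1$. We have $u\neq 1$ and $uu'=u^2\neq 1$. So if $(\xi,c)$ commutes with $u$, then $\xi=0$ and $c=0$.

The commutators of $u$ with the elements of $\Lambda_1$ project onto a finite index subgroup of $\oca_K$. The form $B$ does not vanish on this subgroup, so $[\Pi,\Pi]$ is not abelian.

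The last assertion of the theorem holds because the fundamental group is a bimeromorphic invariant of compact complex manifolds.
\end{proof}

\section{Appendix: Maxima and fans}\label{app}

For $c=(c_1,\dots,c_p)\in\RR_{>0}^p$, the {\it regularized maximum} is
$$
\Max_c(t_1,\dots,t_p):=\int_{\RR^p}\max_i(t_i+c_iv_i)\prod_i\varrho(v_i)\,dv,
$$
where $\varrho\geq 0$ is a smooth even function with integral $1$ and support in $[-1,1]$. It has the following properties (see \cite[Chapter I, Lemma 5.18]{Dm}):
\begin{itemize}
\item It is smooth, convex and nondecreasing in each variable, and it is at least $\max_i t_i$.
\item It commutes with adding a constant to all the $t_i$.
\item The variable $t_i$ can be omitted whenever $t_i+c_i\leq t_k-c_k$ for some $k$.
\end{itemize}
The first two properties imply that it preserves strict convexity and strict plurisubharmonicity. It is also clear from the formula that $\Max_{\lambda c}(\lambda t)=\lambda\Max_c(t)$ for $\lambda>0$.

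The {\it homogeneous maximum} of $a,b>0$ is
$$
\hmax(a,b):=(a+b)\,g\Big(\frac{a-b}{a+b}\Big),
$$
where $g$ is a smooth convex even function with $g(t)=\unm(1+|t|)$ for $|t|\geq\frac13$. It is smooth, convex and homogeneous of degree one, and it equals $\max(a,b)$ when $a\geq 2b$ or $b\geq 2a$. Its two partial derivatives are the values at $\pm 1$ of a tangent line to $g$. They are nonnegative and do not both vanish. So $\hmax$ takes a pair of positive, strictly convex, automorphic functions to a function with the same properties.

Finally, let $\Sigma$ be a fan on $C^\pm$ with polarization $h$, and suppose that no cone has two distinct rays in the same $U$-orbit. Let $v$ lie in the relative interior of a cone of dimension at least two. Then no cone contains two points of $Uv$. The {\it stellar subdivision} at $v$ replaces each cone containing $v$ by the cones spanned by $v$ and its faces not containing $v$. It can therefore be performed at all points of $Uv$ at once. Each new cone has only one new ray, so the hypothesis on orbits persists.

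Let $q$ be the function which is linear on the new cones, vanishes on the old rays and satisfies $q(uv)=\chi(u)$. The function $-q$ is convex and bends across each new wall inside an old maximal cone, while $h$ bends across each old wall. There are finitely many orbits of walls, so $h-\epsilon q$ polarizes the new fan for small $\epsilon>0$.

\end{document}
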